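# Selection and partition in few rounds: tight bounds for noiseless, erased and noisy comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman, Mao and Weinberg studied how many comparisons are needed to find the median of $n$ elements, or to partition around it, in few rounds. We determine the answer up to constant factors for every fixed number of rounds $r\ge3$, in each of their three models. For three rounds it is $\Theta(n(\log n)^{1/3})$ without noise, $\Theta(n(\log n)^{1/2}/\gamma)$ with erasures, and $\Theta(n\log n/\gamma^2)$ with noise. The first bound answers, for the median, a question of Braverman, Mao and Peres. We also determine the optimal error of noiseless two-round partition. The noiseless lower bounds rest on a variance inequality for order polytopes.

## 1. Introduction

There are $n$ elements in an unknown total order. Let $R_u$ be the rank of $u$, and let $k=\lceil n/2\rceil$. **Select** asks for the element of rank $k$, the median. **Partition** asks for the set of the $k$ smallest elements. For a constant $c\ge0$, the *$c$-weighted error* of a proposed partition is the sum of $|R_u-k|^c$ over misplaced elements. The case $c=0$ counts mistakes.

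Algorithms are randomized and work in rounds. The queries of a round may depend only on answers from earlier rounds, and queries may be repeated. The three models of [BMW] are:

- **Noiseless:** every answer is correct.
- **Erasure:** independently, each answer is correct with probability $\gamma$ and erased otherwise.
- **Noisy:** independently, each answer is correct with probability $(1+\gamma)/2$ and wrong otherwise.

The *$r$-round complexity* is the least total number of comparisons with which an $r$-round algorithm succeeds with probability at least $2/3$. Write $L=L_1=\ln n$ and $L_{j+1}=\ln L_j$.

### Previous results

**Noiseless model.** Four rounds and $O(n)$ comparisons suffice [BB, BMW]. For three rounds, Bollobás and Brightwell [BB] showed that $O(n)$ comparisons cannot give success probability $1-o(1)$, and [BMW] gave an algorithm with $O(nL^8)$ comparisons. Braverman, Mao and Peres [BMP, §4] single out this gap as an open problem.

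For two rounds, [BMW] achieve $n^{1/2+\varepsilon}$ mistakes with $O_\varepsilon(n)$ comparisons, and $O(\sqrt nL^4)$ mistakes with $O(nL)$ comparisons. Their lower bound for $dn$ comparisons is $\Omega(\sqrt n/d^{5/2})$ mistakes, for $d=o(n^{1/5})$.

**Erasure model.** [BMW] use $O(nL/\gamma)$ comparisons in four rounds, or $O(n/\gamma)$ comparisons in $\log^*n+8$ rounds. They show that the latter budget needs $\Omega(\log^* n)$ rounds.

**Noisy model.** [BMW] use $O(nL/\gamma^2)$ comparisons in four rounds. They show that Select needs $\Omega(nL/\gamma^2)$ comparisons in any number of rounds. See also [FRPU], and [CMM] for other ranks. For three rounds and constant $\gamma$, the known upper bound is $n\operatorname{polylog}n$ [BMW, BMP].

For exact Partition, the one-round and two-round complexities are $\Theta(n^2)$ and $\Theta(n^{4/3})$, both without noise and with constant noise [BMP].

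### New results

**Theorem 1.** *Let $0<\gamma\le1/2$, possibly depending on $n$. The following hold for both Select and Partition, with absolute implied constants.*

*(a) The noiseless three-round complexity is $\Theta(nL^{1/3})$. There is an always-correct three-round algorithm with $O(nL^{1/3})$ expected comparisons.*

*(b) In the erasure model, the $r$-round complexity is $\Theta(n\sqrt{L_{r-2}}/\gamma)$ whenever $r\ge3$ and $L_{r-2}\ge10^6$. This includes every fixed $r\ge 3$ for large $n$.*

*(c) In the noisy model, the $r$-round complexity is $\Theta(nL/\gamma^2)$ for every $r\ge3$.*

Both the upper and lower bounds in (a) and (b) are new. In (c), the new part is the three-round algorithm. The algorithms in (b) and (c) succeed with probability $1-o(1)$; we do not claim the polynomially small failure probability of the four-round algorithms in [BMW].

**Theorem 2.** *There are constants $C_0,c_0>0$ such that the following holds for $C_0\le d\le c_0n^{1/3}$ and every fixed $c\ge0$. The optimal expected $c$-weighted error of a noiseless two-round algorithm with $dn$ comparisons is $\Theta(t^{c+1})$, where*
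$$t=t(n,d)=\frac{\sqrt n}{d^{3/2}}+\frac{\sqrt n\,L}{d^{5/2}}.$$

Thus a linear budget gives $\Theta(\sqrt n\log n)$ mistakes, which improves both bounds of [BMW]. The logarithm comes from the following one-round fact.

**Theorem 3.** *Let $C_0\le d\le L$. One round of $dn$ noiseless comparisons can find, with probability $2/3$, an element whose rank is within $O(\sqrt{n/d}\,L)$ of $k$. This is optimal up to a constant factor.*

**Credit for ideas.** Nested samples, swapping uncompared elements, and tower recurrences for erasures are used in [BMW]. Filtering by coarse pivots and using several levels of reliability appear in [BMP]. Bracketing the median by sample points goes back to [FR]. Section 4.1 is a Cramér–Rao type argument; its new ingredient is the choice of vector field.

### Conventions

Throughout, $n$ is large. We represent the order by independent uniform values $x_1,\dots,x_n\in[0,1]$. For upper bounds this amounts to relabelling the elements at random. For lower bounds it is the input distribution, so we may assume the algorithm is deterministic. The sorted list of values is independent of the order of the labels. Our upper bounds extend to any target rank by adding dummy elements.

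For $X\ge0$, write $X=O_*(a)$ if $\mathbb E X^p\le C_pa^p$ for every $p\ge1$, with $C_p$ depending only on $p$. This notation respects sums and products, without independence, by Minkowski's and Hölder's inequalities. An exponential tail at scale $a$ implies $X=O_*(a)$.

## 2. Locating the median in one round

A *half-erased comparison* is an erasure-model comparison with $\gamma=1/2$.

Take the first $s$ labels as *reference points*, and write them in order as $\rho_1<\dots<\rho_s$. Put $\rho_i=-\infty$ for $i\le0$ and $\rho_i=+\infty$ for $i>s$. *Cell $i$* consists of the elements in $[\rho_i,\rho_{i+1})$. Let $i^*$ be the cell of the median, and let $\sigma=n/s$.

**Lemma 4.** *Let $s=2^J$ with $3(J+1)s^2\le n$.*

*(i) There is $\Gamma=O_*(1)$ such that, for all integers $h\ge0$, cells $i^*-h,\dots,i^*+h$ contain at most $(h+1)\Gamma\sigma$ elements.*

*(ii) One round, consisting of all noiseless comparisons among the reference points and $(J+1)^2s^2$ half-erased comparisons, yields $\hat\imath\in\{1,\dots,s\}$ with $|\hat\imath-i^*|=O_*(1)$.*

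*Proof.* (i) The reference ranks form a uniformly random subset. For $\lambda\ge2$, the $\lceil\lambda(h+1)\sigma\rceil$ ranks following $k$, if they exist, contain at most $h$ reference points with probability at most $e^{-\lambda(h+1)/8}$. This is Chernoff's bound for sampling without replacement. The same holds below $k$. Sum over $h$.

(ii) For $0\le j\le J$, let $T_j$ be the first $2^j$ labels. Choose disjoint sets $S_j$ of non-reference labels, of sizes $n_j=(J+1)s^2/2^j$. Make a half-erased comparison for every pair in $S_j\times T_j$.

Fix a reference label, with value $y$. Let $a_j$ be the largest value in $T_j$ that is at most $y$, or $0$ if there is none. Put $a_{-1}=0$ and $\ell_j=a_j-a_{j-1}$. Then $\sum_j\ell_j=y$.

Let $N_j$ count the elements of $S_j$ that lie in $(a_{j-1},a_j)$ and whose comparisons with both endpoints are unerased. Comparisons with $0$ are simulated by a coin. The algorithm can compute
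$$\hat y=\sum_{j=0}^J 4N_j/n_j .$$
Given the reference values, the $N_j$ are independent with laws $\operatorname{Bin}(n_j,\ell_j/4)$. So $\hat y-y$ is a sum of independent centred terms, each at most $4/s$ in absolute value, with total variance at most
$$V=\frac4{(J+1)s^2}\sum_{j=0}^J2^j\ell_j .$$
For $j\ge1$ we have $\ell_j\le y-a_{j-1}$, so $\Pr(\ell_j>z\mid y)\le(1-z)^{2^{j-1}-1}$. Hence, uniformly given $y$, we have $\ell_j=O_*(2^{-j})$ and $V=O_*(s^{-2})$. Bernstein's inequality gives $|\hat y-y|=O_*(1/s)$, again uniformly given $y$.

Let $\Delta$ be the largest $|y-\frac12|$ among reference points with $|\hat y-y|\ge|y-\frac12|$, or $0$ if there are none. Summing over the reference labels gives
$$\mathbb E\Delta^p\le s\int_{\mathbb R}|z|^p\min\{1,C_{p+2}(s|z|)^{-p-2}\}\,dz=O_p(s^{-p}).$$
The median value $\mu$ satisfies $|\mu-\frac12|=O_*(n^{-1/2})$. Therefore $X:=\Delta+|\mu-\frac12|=O_*(1/s)$.

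Let $\hat\imath$ be the number of reference points with $\hat y\le\frac12$, or $1$ if there are none. If $|y-\frac12|>X$, then $\hat y\le\frac12$ exactly when $y\le\mu$. So $|\hat\imath-i^*|\le1+N_X$, where $N_X$ counts reference points within $X$ of $\frac12$. Chernoff's bound gives
$$\Pr(N_X>6\lambda)\le\Pr(X>\lambda/s)+e^{-\lambda},$$
so $N_X=O_*(1)$. ∎

## 3. Noiseless algorithms

Let $d$ be an integer with $1\le d\le n^{1/3}$. We use $O(dn)$ comparisons; replacing $d$ by $\lfloor d/C_0\rfloor$ gives the budgets stated in Theorems 2 and 3.

Let $s$ be the largest power of two not exceeding
$$\tfrac14\min\{\sqrt{dn}/L,\ \sqrt{n/d}\}.$$
Then $s^2\le n/(16L)$, so Lemma 4 applies, at cost $O(dn)$. Also $\sigma=\Theta(d^2t)$.

The rank of $\rho_{\hat\imath}$ is within $O_*(\sigma)$ of $k$. For $d\le L$ we have $\sigma=\Theta(\sqrt{n/d}\,L)$, which proves the upper bound in Theorem 3.

**Round 1.** Run Lemma 4. Independently sample $d$ *coarse pivots* and a list of $M=d^2s$ *candidates*, uniformly with replacement. Compare each coarse pivot with every element, and each candidate with every reference point. The cost is $O(dn)$.

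If a coarse pivot is the median, we are done. Otherwise we know the set $B$ of elements strictly between the two coarse pivots that bracket the median. Here and below, sentinels of ranks $0$ and $n+1$ count as coarse pivots. We have $|B|=O_*(n/d)$.

**Round 2.** Put
$$q_i=\left\lfloor\frac{dn}{|B|\,(1+|i-\hat\imath|)^2}\right\rfloor .$$
For each cell $i$ with $q_i\ge1$, declare its finite endpoints and its first $q_i$ candidates (all of them, if there are fewer) to be *fine pivots*. In particular, $\rho_{\hat\imath}$ is a fine pivot. Compare every fine pivot with all of $B$. This costs at most $3|B|\sum_iq_i=O(dn)$.

**Analysis.** Let $D^+$ and $D^-$ be the rank distances from the median to the nearest pivot of either kind, weakly above and weakly below it. These two pivots are coarse or lie in $B$. So after round 2 we know exactly which elements are below each of them.

Set
$$\xi=\frac{|B|(1+|i^*-\hat\imath|)^2}{dn}=O_*(d^{-2}),\qquad q=q_{i^*}=\lfloor1/\xi\rfloor .$$
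Condition on everything except the candidates, and suppose $q\ge1$. Let $\nu\le\Gamma\sigma$ be the size of cell $i^*$.

If $D^+>h$, then the $h$ elements following the median lie in this cell and none is a pivot. Imagine the candidate list continued indefinitely. The first candidate among those $h$ elements is a pivot if it is both among the first $q$ candidates in the cell and among the first $M$ overall. Hence the conditional probability that $D^+>h$ is at most
$$(1-h/\nu)^q+(1-h/n)^M .$$
The same holds for $D^-$. Since $\nu/q\le2\Gamma\sigma\xi$ and $n/M=\sigma/d^2$, we obtain
$$(D^++D^-)\mathbf 1_{q\ge1}=O_*(t).\tag{1}$$
The other case is controlled by
$$\mathbf 1_{q=0}\le\xi=O_*(d^{-2}).\tag{2}$$

**Upper bound in Theorem 2.** Let $D=\min(D^+,D^-)$. The pivot $\rho_{\hat\imath}$ shows that $D=O_*(\sigma)$. Together with (1) and (2), this gives $D=O_*(t)$. Cut the order at the pivot nearest the median. The $c$-weighted error is at most $D^{c+1}$, whose expectation is $O(t^{c+1})$. ∎

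**Upper bound in Theorem 1(a).** Take $d=\lceil L^{1/3}\rceil$. Add to the fine pivots the finite points $\rho_{\hat\imath\pm h}$ for $h=2,4,16,256,\dots$, each $h$ being the square of the last. There are $O(\ln L)$ of them, so their expected cost is $O(n\ln L/d)=o(n)$.

One such $h$ lies between $1+|i^*-\hat\imath|$ and $(2+|i^*-\hat\imath|)^2$. By Lemma 4, $D^++D^-=O_*(\sigma)$. By (1) and (2), $D^++D^-=O_*(t)$.

In round 3, compare all pairs of elements between the two nearest pivots. This always solves both problems. The expected total cost is
$$O(dn+t^2)=O(dn+nL^2/d^5)=O(nL^{1/3}).$$
Stopping at three times the expected cost gives a fixed budget with success probability at least $2/3$. ∎

## 4. Noiseless lower bounds

Let $G$ be the graph of first-round comparisons. It has at most $dn$ edges, where $d\ge1$. Let $P\subset[0,1]^n$ be the polytope of value vectors consistent with the first-round answers. Given these answers, $x$ is uniform on $P$.

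### 4.1 Uncertainty after one round

Put $\eta=n^{-1/5}$, and define a Lipschitz function on $\mathbb R$ by
$$g(y)=\max\Big\{0,\ \min\Big\{\ln\frac1{2\eta},\ \ln\frac1{|2y-1|}\Big\}\Big\}.$$
It is nonnegative, vanishes at $0$ and $1$, and is at least $L/6$ on $[\frac12-\eta,\frac12+\eta]$. Truncation does not increase differences, so for $\delta>0$,
$$\int_{\mathbb R}(g(y+\delta)-g(y))^2dy\le\delta\int_{\mathbb R}\ln^2|1+1/z|\,dz=C_1\delta,\tag{3}$$
where $C_1$ is a finite absolute constant.

For a vertex $u$, let $a_u<x_u<b_u$ be the nearest points on either side of $x_u$ among $0$, $1$ and the values of its neighbours in $G$. Define
$$Z_u=\frac{g(b_u)-g(a_u)}{b_u-a_u},\qquad H_u=g(a_u)+(x_u-a_u)Z_u,\qquad Z=\sum_uZ_u .$$
Thus $H_u$ interpolates $g$ linearly between the neighbours of $u$, and $Z_u=\partial H_u/\partial x_u$. Although $g$ has height of order $L$, the second moment of $Z$ contains no logarithm.

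**Lemma 5.** $\mathbb EZ^2=O(dn)$.

*Proof.* Let $u$ have degree $D$. If $D=0$, then $Z_u=0$. Otherwise its neighbours cut $[0,1]$ into gaps, and
$$\mathbb EZ_u^2=\mathbb E\sum_{\text{gaps }(a,b)}\frac{(g(b)-g(a))^2}{b-a}.$$
The two end gaps contribute at most $2D\int_0^1g(y)^2\,dy/y=O(D)$, since $g(y)\le-\ln|1-2y|$ on $[0,1]$. For $D\ge2$, by (3), the other gaps contribute
$$D(D-1)\int_0^1(1-\delta)^{D-2}\int_0^{1-\delta}\frac{(g(a+\delta)-g(a))^2}{\delta}\,da\,d\delta\le C_1D .$$
So $\sum_u\mathbb EZ_u^2=O(dn)$.

We now bound the cross terms. Integrating $Z_u$ over $x_u$ gives $g(1)-g(0)=0$. If distinct $u,v$ are nonadjacent, then $Z_v$ does not depend on $x_u$, so $\mathbb EZ_uZ_v=0$.

For an edge $uv$, let $Z_u^v$ denote $Z_u$ computed with that edge deleted. It does not depend on $x_v$, and it integrates to zero over $x_u$. Therefore
$$\mathbb EZ_uZ_v=\mathbb E(Z_u-Z_u^v)(Z_v-Z_v^u)\le\tfrac12\mathbb E(Z_u-Z_u^v)^2+\tfrac12\mathbb E(Z_v-Z_v^u)^2 .$$

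Fix all coordinates but $x_u$. The functions $Z_u$ and $Z_u^v$ agree outside the two gaps that have $x_v$ as an endpoint. On the union of those gaps, $Z_u^v$ is the average of $Z_u$. Variance is at most the second moment, so
$$\mathbb E(Z_u-Z_u^v)^2\le\mathbb E\big[Z_u^2\,\mathbf 1_{x_v\in\{a_u,b_u\}}\big].$$
For each $u$, at most two of these indicators are nonzero. Hence $\mathbb EZ^2\le3\sum_u\mathbb EZ_u^2$. ∎

**Lemma 6.** *For every outcome $P$ and every $v$ with $\mathbb E[(x_v-\frac12)^2\mid P]\le n^{-1/2}$,*
$$\operatorname{Var}(x_v\mid P)\cdot\mathbb E[Z^2\mid P]\ge L^2/144 .$$

*Proof.* Put $f(x)=x_v-\mathbb E[x_v\mid P]$. With the other coordinates fixed, the fibre of $P$ in direction $u$ is $(a_u,b_u)$. Integrate $fZ_u=f\,\partial H_u/\partial x_u$ by parts on each fibre, and sum over $u$.

The boundary terms on faces $x_u\in\{0,1\}$ vanish, because $H_u=0$ there. Every other facet has the form $x_u=x_{u'}$ for an edge $uu'$. It contributes once as an upper endpoint and once as a lower endpoint. These two contributions cancel, because $H_u=H_{u'}=g(x_u)$ on that facet. Thus
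$$\mathbb E[fZ\mid P]=-\mathbb E[H_v\mid P].\tag{4}$$

Given $P$ and the other coordinates, $x_v$ is uniform on $(a_v,b_v)$. So
$$\mathbb E[(b_v-a_v)^2\mid P]\le12\operatorname{Var}(x_v\mid P)\le12n^{-1/2}.$$
By Markov's inequality, both $a_v$ and $b_v$ are within $\eta$ of $\frac12$ with conditional probability $1-O(n^{-1/2}/\eta^2)\ge\frac12$. In that case $H_v\ge L/6$. Since always $H_v\ge0$, we get $\mathbb E[H_v\mid P]\ge L/12$. Apply Cauchy–Schwarz to (4). ∎

To pass from values to ranks, we use **Stanley's theorem** [St]: in a uniformly random linear extension of a finite poset, the probabilities $p_i$ that a given element has rank $i$ satisfy $p_i^2\ge p_{i-1}p_{i+1}$. The support of $(p_i)$ is an interval. It follows that
$$p_j\ge\theta\quad\Longrightarrow\quad\sum_i(i-j)^2p_i=O(\theta^{-2}).\tag{5}$$
Indeed, let $h=\lceil2/\theta\rceil$. Some $i\in(j,j+h]$ has $p_i\le\theta/2$. Log-concavity then gives $p_{i+l}\le\theta2^{-l/h}$ for all $l\ge0$. Argue likewise on the left and sum.

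**Proposition 7.** *For each $\varepsilon\in(0,1)$ there is $K\ge1$ such that the following holds for $1\le d\le L$. With probability at least $1-\varepsilon$ over $P$, for all $v$ and all $j$ with $|j-k|\le n^{2/3}$,*
$$\Pr(R_v=j\mid P)\le\theta:=\frac{K\sqrt d}{\sqrt n\,L}.$$

*Proof.* By Lemma 5 and Markov's inequality, $\mathbb E[Z^2\mid P]=O(dn/\varepsilon)$ with probability at least $1-\varepsilon$. Fix such a $P$, and suppose that $v,j$ violate the bound.

Given $P$ and $R_v$, the value $x_v$ is a uniform order statistic, with mean $R_v/(n+1)$ and variance at most $1/n$. By (5),
$$\mathbb E\Big[\Big(x_v-\frac j{n+1}\Big)^2\,\Big|\,P\Big]\le O\Big(\frac{L^2}{K^2dn}\Big)+\frac1n .\tag{6}$$
In particular $\mathbb E[(x_v-\frac12)^2\mid P]=O(n^{-2/3})$. Lemma 6 then gives $\operatorname{Var}(x_v\mid P)=\Omega(\varepsilon L^2/(dn))$. Since $L^2/d\to\infty$, this contradicts (6) when $K$ is large. ∎

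**Lower bound in Theorem 3.** Take $\varepsilon=1/3$. The output is determined by $P$. Its rank is therefore within $1/(10\theta)$ of $k$ with probability at most $1/3+1/5+\theta<2/3$. ∎

### 4.2 Isolation after two rounds

For an integer $w\ge1$, let $W$ be the set of elements with ranks $k-w+1,\dots,k+w$. Let $W^+$ include one more rank on each side, so $|W^+|\le4w$. Let $A$ be the set of elements of $W$ that are not compared with any other element of $W$ in the first two rounds.

**Lemma 8.** *For each $\varepsilon\in(0,1)$ there is $c_\varepsilon\in(0,1)$ with the following property. Suppose that the first two rounds use at most $dn$ comparisons, where $d\ge1$, and that $1\le w\le c_\varepsilon t(n,d)$. Then for each $j\in(k-w,k+w]$, the element of rank $j$ belongs to $A$ with probability at least $1-6\varepsilon$.*

*Proof.* Delete $u$ from the order, and let $\operatorname{sl}(u)$, its *slack*, be the number of positions at which it can be reinserted consistently with round 1. Given $P$ and the relative order of the other elements, $u$ is uniform over these positions.

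For any rank $i\le2n/3$ and any $z>0$,
$$\Pr(\text{the element of rank }i\text{ has slack}<z)\le3zd/n.\tag{7}$$
This is trivial for $z>n/3$. Otherwise, the event requires a first-round neighbour with rank in $(i,i+z)$. Any given pair of ranks is compared in round 1 with probability at most $dn/\binom n2\le3d/n$, which proves (7).

Put $\beta=\varepsilon^2/d^2$ and $\pi_v=\Pr(v\in W^+\mid P)$. Call $v$ *likely* if $\pi_v>\beta$.

*Step 1: $W$ contains a likely element with probability at most $\varepsilon$.*

Suppose first that $d\le L$. Then $w\le2c_\varepsilon\sqrt nL/d^{5/2}$. By Proposition 7, with probability at least $1-\varepsilon$, every $v$ has $\pi_v\le4w\theta\le8c_\varepsilon K/d^2$. This is at most $\beta$ for small $c_\varepsilon$.

Now suppose that $d>L$. Then $w\le2c_\varepsilon\sqrt n/d^{3/2}$. Put $z=8w/\beta$. For every $v$,
$$\Pr(v\in W^+,\ \operatorname{sl}(v)\ge z\mid P)\le4w/z=\beta/2 .$$
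So a likely $v$ has $\pi_v\le2\Pr(v\in W^+,\operatorname{sl}(v)<z\mid P)$. By (7), the expected number of likely elements in $W^+$ is at most
$$2\cdot4w\cdot\frac{3zd}n=\frac{192w^2d^3}{\varepsilon^2n}\le\frac{768c_\varepsilon^2}{\varepsilon^2}.$$
This is at most $\varepsilon$ for small $c_\varepsilon$.

*Step 2: comparisons with the other elements.* Now put $z=\varepsilon n/d$. By (7), the element of rank $j$ has slack below $z$ with probability at most $3\varepsilon$.

Moving $u$ changes the rank of any other element $v$ by at most one. So if some position of $u$ puts $v$ in $W$, then every position puts $v$ in $W^+$. Conditioning on the relative order of the elements other than $u$ gives
$$\Pr(R_u=j,\ \operatorname{sl}(u)\ge z,\ v\in W\mid P)\le\pi_v/z.\tag{8}$$
The comparisons of both rounds are determined by $P$. Sum (8) over the at most $2dn$ ordered compared pairs $(u,v)$ in which $v$ is not likely. The sum is at most $2dn\beta/z=2\varepsilon$.

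The three failure probabilities add to at most $6\varepsilon$. ∎

We use the following **symmetry**. Permuting the ranks of the elements of $A$ among themselves changes no answer in round 1, hence no query in round 2, and no answer in round 2. It also preserves the sets $W$ and $A$. So, given $A$ and the ranks of all other elements, the two-round transcript is fixed and $A$ is uniformly permuted over the remaining ranks.

For the next two proofs take $\varepsilon=1/100$ and $w=\lfloor c_\varepsilon t\rfloor$.

**Lower bound in Theorem 2.** If $c_0$ is small, then $w\ge2$. For $1\le i\le w$, the elements of ranks $k+1-i$ and $k+i$ both lie in $A$ with probability at least $1-12\varepsilon>1/2$. Swapping them preserves the output, and each of them is misplaced in exactly one of the two orders. The expected weighted error is therefore at least
$$\tfrac12\sum_{i=1}^w(i-1)^c=\Omega(t^{c+1}).\qquad∎$$

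**Lower bound in Theorem 1(a).** Suppose the total budget is $dn$ with $d=\delta L^{1/3}$, where $\delta>0$ is a small constant.

Lemma 8 gives $\mathbb E|W\setminus A|\le12\varepsilon w$. So with probability at least $1-24\varepsilon$, we have $|A|\ge w$ and the elements of ranks $k$ and $k+1$ both lie in $A$.

On this event, condition as in the symmetry statement. The third-round queries are fixed, and these two elements form a uniformly random pair from $A$. They are compared in round 3 with probability at most
$$dn\Big/\binom w2=O(d^6/L^2)=O(\delta^6),$$
which is at most $\varepsilon$ for small $\delta$.

Thus, with probability at least $3/4$, ranks $k$ and $k+1$ are never compared. Swapping them then preserves the whole transcript but changes the correct answer to both problems. The success probability is at most $5/8<2/3$. ∎

## 5. Algorithms with unreliable comparisons

Measure cost in *units* of $1/\gamma$ comparisons in the erasure model and $1/\gamma^2$ comparisons in the noisy model. Repetition gives two kinds of comparison:

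- A *strong* comparison costs $O(L)$ units and is wrong with probability at most $n^{-3}$.
- A *medium* comparison costs $O(\ln L)$ units and is wrong with probability at most $L^{-10}$.

If all repetitions are erased, the answer is arbitrary. We make $O(n)$ strong comparisons, so at a loss of $o(1)$ in probability we may treat them as noiseless.

In the erasure model, a half-erased comparison costs $O(1)$ units: repeat $\lceil1/\gamma\rceil$ times, then discard the answer with a suitable probability. In the noisy model, simulate it by a strong comparison and a coin.

Below, "whp" means with probability $1-o(1)$. Each algorithm stops if it would exceed its budget.

### 5.1 The first round

Let $s$ be the largest power of two not exceeding $\sqrt n/L$. Run Lemma 4, sorting the reference points by strong comparisons. This costs $O(n)$ units with erasures and $O(nL)$ units with noise.

Put $h=\lceil L^{0.02}\rceil$, $\alpha=\rho_{\hat\imath-h}$ and $\alpha'=\rho_{\hat\imath+h}$. Let $Y$ be the set of elements strictly between $\alpha$ and $\alpha'$. By Lemma 4, whp
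$$Y\text{ contains the median},\qquad|Y|\le\sqrt nL^{1.05}.$$
Call an element *settled* once it is known to be at most $\alpha$ or at least $\alpha'$.

In the erasure model with $r$ rounds, add the following to round 1. Each element makes half-erased comparisons with $Q=\lceil\sqrt{L_{r-2}}\rceil$ independent uniformly random reference points.

**Claim.** Whp only $O(n/Q)$ elements remain unsettled.

*Proof.* By Hoeffding's inequality and a union bound, whp the fraction of reference points in every rank interval is within $1/L$ of its length divided by $n$. Consider an element at rank distance $D\ge4n/L$ from the median. Each of its comparisons settles it with probability at least $D/(4n)$. So the conditional expected number of unsettled elements is at most
$$O(n/L)+2\sum_{D\ge1}e^{-QD/(4n)}=O(n/Q).$$
These trials are independent across elements, so Hoeffding's inequality proves the claim. ∎

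### 5.2 Three rounds, in both models

**Addition to round 1.** Sample $\lceil sL^{0.85}\rceil$ candidates independently and uniformly. Compare them strongly with every reference point, at a cost of $o(n)$ units. Call the candidates in $Y$ *pivots*.

The expected number of pivots is $O(L^{0.9})$, so whp there are at most $L^{0.95}$. Put $b=\lceil\sqrt nL^{0.2}\rceil$. Whp every $b$ consecutive elements of $Y$ include a pivot. Indeed, $Y$ splits into $O(L)$ consecutive blocks of length $\lfloor b/2\rfloor$ and a remainder, and each block is missed with probability $e^{-\Omega(L^{0.05})}$.

**Round 2.** Each unsettled element makes strong comparisons with $\alpha$ and $\alpha'$, and a medium comparison with every pivot. This costs $O(L)$ units per element. The total is $O(n\sqrt L)$ units with erasures, by the claim, and $O(nL)$ units with noise.

We now know $Y$, the side of every element outside $Y$, and the rank $k'$ of the median within $Y$.

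The *score* of an element of $Y$ is the number of pivots reported to be smaller than it. List $Y$ by increasing score, breaking ties arbitrarily. Let $U$ consist of the elements whose positions in this list are within $3b$ of $k'$.

Let $W_0$ be the set of elements of $Y$ within $L^4$ ranks of the median. We show that $W_0\subseteq U$ whp. Call an element *bad* if one of its medium comparisons was wrong. Each element is bad with probability at most $L^{-9}$. So whp at most $b$ elements of $Y$ are bad, and none of $W_0$ is bad.

An element that is not bad can be listed out of order only with bad elements and with elements of the same true score. At most $b$ elements share a true score. Its position therefore differs from its rank in $Y$ by at most $2b$. Since $L^4\le b$, we get $W_0\subseteq U$.

**Round 3.** Mark each element of $Y$ independently with probability $L^{-3}$. Compare each marked element strongly with all of $Y$. Also make a medium comparison for every pair in $U$. Whp the cost in units is
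$$O(nL^{2.1}\cdot L^{-3}\cdot L)+O(b^2\ln L)=o(n\sqrt L).$$

We learn exactly which elements lie below each marked element. If the median is marked, we are done. Otherwise we identify the maximal run of unmarked elements of $Y$ that contains it, and its rank within this run.

The run lies in $W_0$ except with probability $O(e^{-L})$. All $O(L^8)$ medium comparisons within $W_0$ are correct except with probability $O(L^{-2})$. Hence whp we sort the run, which solves both problems.

This proves the upper bounds in Theorem 1(c), and in Theorem 1(b) for $r=3$.

The lower bound in Theorem 1(c) for Select is the result of [BMW] quoted in Section 1. It also applies to Partition: amplify by a constant number of repetitions, and compare the partitions at ranks $k$ and $k-1$, using dummy elements to shift the rank. ∎

### 5.3 Erasures with $r\ge4$ rounds

Round 1 is as in Section 5.1. In round $i$, for $2\le i\le r-2$, each unsettled element makes $\lceil6L_{r-i}\rceil$ half-erased comparisons with each of $\alpha$ and $\alpha'$.

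An element outside $Y$ stays unsettled with probability at most $2^{-6L_{r-i}}\le L_{r-i-1}^{-4}$. By Hoeffding's inequality, whp for every such $i$ only $O(n/L_{r-i-1}^4)$ elements are unsettled after round $i$. Round 2 therefore costs
$$O(nL_{r-2}/Q)=O(n\sqrt{L_{r-2}})$$
units. Rounds $3,\dots,r-2$ together cost $\sum_iO(n/L_{r-i}^3)=O(n)$ units.

In round $r-2$, also sample $\lceil\sqrt nL^{1.5}\rceil$ elements uniformly and compare them strongly with $\alpha$ and $\alpha'$. Call those in $Y$ pivots. Their expected number is $O(L^{2.55})$, so whp there are at most $L^3$.

In round $r-1$, compare each of the $O(n/L^4)$ unsettled elements strongly with $\alpha$, $\alpha'$ and all pivots. This costs $O(n)$ units. Either the median is a pivot, or we identify the block of $Y$ between consecutive pivots that contains it. The gap between the samples around the median has $O_*(\sqrt n/L^{1.5})$ elements, so whp this block has at most $\sqrt n/L$ elements.

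In round $r$, compare all pairs in the block strongly, at a cost of $o(n)$ units. This completes the upper bound in Theorem 1(b). ∎

## 6. The erasure lower bound

Let $d=\sqrt{L_{r-2}}/1000\ge1$. Consider a deterministic $r$-round algorithm with at most $m=dn/\gamma$ comparisons. We show that it succeeds with probability less than $2/3$.

Let $I$ be the interval of length $\ell=1/(100d)$ centred at $\frac12$. Let $V$ be the set of elements with values in $I$, and let $N=|V|$. With probability $1-o(1)$, we have $N=(1+o(1))n\ell$ and the median has rank between $0.4N$ and $0.6N$ within $V$.

Let $A_i$ be the set of elements of $V$ that have no unerased comparison with another element of $V$ in rounds $1,\dots,i$. Let $\mathcal F_i$ record $V$, all values outside $V$, and the transcript of those rounds. It determines $A_i$.

### Step 1: many elements survive $r-1$ rounds

Define $f_1=200d$ and $f_{i+1}=4f_ie^{8df_i}$. The numbers $y_i=100df_i$ satisfy
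$$y_1=L_{r-2}/50,\qquad y_{i+1}=4y_ie^{0.08y_i}\le e^{y_i/2}.$$
By induction, $y_i\le L_{r-1-i}/50$ for $i\le r-2$, and then $y_{r-1}\le n^{0.01}$. Hence $f_i\le n^{0.01}$ for all $i\le r-1$.

The expected number of unerased first-round comparisons within $V$ is at most $dn\ell^2=n\ell/100$. With probability at least $0.95$ there are at most $n\ell/5$. So with probability at least $0.95-o(1)$,
$$|A_1|\ge n\ell/2=n/f_1.$$

Condition on $\mathcal F_i$, where $i\le r-2$, and suppose $|A_i|\ge n/f_i$. At least half the elements of $A_i$ take part in at most $4df_i/\gamma$ comparisons in round $i+1$. Since $1-\gamma\ge e^{-2\gamma}$, each of them has all these comparisons erased with probability at least $e^{-8df_i}$. The number $X$ of such fully erased elements satisfies $X\le|A_{i+1}|$ and $\mathbb EX\ge2n/f_{i+1}$.

If two elements share $j$ comparisons, their indicators have covariance at most $1-(1-\gamma)^j\le\gamma j$. Thus $\operatorname{Var}X\le n+2\gamma m\le3dn$. By Chebyshev's inequality, $|A_{i+1}|\ge n/f_{i+1}$ except with probability $O(dn^{-0.98})$. There are $O(L)$ rounds, so these failure probabilities sum to $o(1)$.

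Write $A=A_{r-1}$ and $\mathcal F=\mathcal F_{r-1}$. Call $\mathcal F$ *good* if $|A|\ge n^{0.99}$ and the median has rank between $0.4N$ and $0.6N$ within $V$. We have shown that $\mathcal F$ is good with probability at least $0.95-o(1)$.

### Step 2: the last round misses the survivors near the median

Fix a good $\mathcal F$. The values in $V$ are independent and uniform in $I$, conditioned only on order relations that do not involve $A$. This has two consequences:

- The values in $A$ are independent uniform points of $I$, independent of the other values.
- The sorted values of $V$ have the unconditioned law of uniform order statistics in $I$.

Define $W$ and $W^+$ as in Section 4.2, with $w=\lceil n^{0.1}\rceil$. Both are subsets of $V$. Except with probability $e^{-\Omega(N)}$, all values in $W^+$ lie in the middle half of $I$.

Fix $v\in V$, and condition also on all values outside $A\setminus\{v\}$. If $x_v$ lies in the middle half of $I$, then $R_v$ is a constant plus a binomial variable with at least $|A|-1$ trials and parameter in $[\frac14,\frac34]$. Its point probabilities are $O(|A|^{-1/2})$. Hence
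$$\Pr(v\in W^+\mid\mathcal F)=O(w/\sqrt{|A|}).$$

For $u\in A$, given the relative order of the other elements, the position of $u$ in $V$ is uniform. As in (8), for $v\ne u$,
$$\Pr(u,v\in W\mid\mathcal F)\le\frac{2w}N\Pr(v\in W^+\mid\mathcal F)=O(n^{-1.28}).$$
The last-round queries are determined by $\mathcal F$, and their erasures are independent of the values. So the expected number of unerased last-round comparisons joining $A\cap W$ to $W$ is $O(\gamma m\,n^{-1.28})=o(1)$. Also,
$$\Pr(A\cap W=\emptyset\mid\mathcal F)\le(1-n^{-0.01})^{2w}=o(1).$$

### Step 3: the answer is undetermined

Let $E$ be the event that $\mathcal F$ is good, $A\cap W$ is nonempty, and no unerased comparison in any round joins $A\cap W$ to $W$. Then $\Pr(E)\ge0.95-o(1)$.

On $E$, let $u$ be the element of $A\cap W$ with the least label. Fix the erasure coins, the sorted list of values, and the relative order of all other elements. Move $u$ through the $2w$ ranks of $W$. These $2w$ inputs are equally likely and give the same transcript. They have the same $\mathcal F$, $A$, $W$ and $u$, so such families partition $E$.

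In $w$ of these inputs, $u$ belongs to the lower part of the partition. In the other $w$, it belongs to the upper part. The median takes three different identities, in $w-1$, $1$ and $w$ of the inputs respectively. So for either problem, a fixed output is correct on at most half of each family.

The success probability is therefore at most $1-\Pr(E)/2\le0.525+o(1)<2/3$. Thus $\Omega(n\sqrt{L_{r-2}}/\gamma)$ comparisons are necessary, which completes the proof of Theorem 1. ∎
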